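\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\L{\mathcal{L}}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\D{\mathrm{D}}
\def\pa{\partial}
\def\ep{\epsilon}
\def\vphi{\varphi}
\def\Bbar{\overline{B}}
\def\abar{\bar{\alpha}}
\def\la{\langle}
\def\ra{\rangle}

\title{A short proof of uniqueness in fixed angle inverse scattering with non-constant velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Oksanen, Rakesh and Salo proved that the principal coefficients of a wave operator are determined by the boundary data of finitely many plane waves and their complementary solutions, if one of the two media being compared satisfies a convexity condition, a no-caustics condition and a spanning condition. We give a simpler proof, with the same hypotheses and no increase in the observation time.

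The sum of a plane wave and its complementary solution has a time primitive which solves the same equation and has a simple zero on the wave front. The difference of two travel time functions can therefore be read off from the difference of two such primitives. Uniqueness then follows from the classical Carleman estimate without boundary terms and the fundamental theorem of calculus. The same argument recovers the zeroth order coefficient.
\end{abstract}

\section{Introduction}\label{sec:intro}

An inhomogeneous acoustic medium occupies a bounded region and is probed by a few plane waves arriving from outside. We want to find the wave speed, which may depend on position and on direction, from the response recorded at the boundary of the region. The problem is formally determined, since the data and the unknown depend on the same number of variables. Its particular difficulty is that waves in two different media are singular on two different surfaces, and these surfaces are themselves unknown.

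Let $B$ be the open unit ball of $\R^n$, $n\ge2$. With the summation convention, write
\[
\L:=\pa_t^2-\E,\qquad \E:=a_{ij}(x)\pa_i\pa_j+b_i(x)\pa_i+c(x).
\]
We call $\L$ {\bf admissible} if its coefficients are real and smooth, $A=(a_{ij})$ is symmetric and positive definite, and $A-I$, $b$, $c$ are supported in $B$. For a unit vector $\omega$, let $U$ be the distributional solution of
\begin{equation}\label{eq:U}
\L U=0~\text{ on }\R^n\times\R,\qquad U=H(t-x\cdot\omega)~\text{ for }t<-1,
\end{equation}
where $H$ is the Heaviside function. There are two inverse problems.
\begin{itemize}
\item (The $c$ problem) Given $A$ and $b$, find $c$ from boundary data for the wave $\pa_tU$, with a single direction $\omega$.
\item (The $A$ problem) Given $b$ and $c$, find $A$ from boundary data for the waves $U$, with finitely many directions $\omega$.
\end{itemize}

For $A=I$, $b=0$, Rakesh and Salo \cite{rs20a,rs20b} solved the $c$ problem with two opposite directions by adapting the Bukhgeim--Klibanov method \cite{bk81}. Ma and Salo \cite{ms22} extended this to metrics with a symmetry. Sound speeds close to a constant were treated by Romanov \cite{rom02} and by Ma, Potenciano-Machado and Salo \cite{mps23}. In \cite{ors-rigid}, Oksanen, Rakesh and Salo showed that plane wave data distinguish an arbitrary medium from the homogeneous one.

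In \cite{ors}, the same authors added a second experiment for each direction, which they call the complementary solution, and proved uniqueness for both problems. These results are Theorems \ref{thm:c} and \ref{thm:A} below, the second being their main theorem. Its proof in \cite{ors} shifts one wave in time, following \cite{rom02}, so that the two fronts coincide. A Carleman estimate with boundary terms and two energy estimates then control the difference of the leading amplitudes. The transport equations convert this into control of an elliptic operator applied to the difference of the travel times, and a second, elliptic, Carleman estimate recovers the travel times. The companion article \cite{ors-lor} also works through the transport equations, but it uses different data, namely a continuum of delayed waves.

{\em We prove the theorem without shifting the waves, without comparing transport equations, and with only one Carleman estimate.} The argument has three parts.
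\begin{itemize}
\item Let $t=\alpha(x)$ be the front, and let $w$ be the sum of the plane wave and its complementary solution. Then $W=\int_{\alpha(x)}^t w\,dr$ solves $\L W=0$ on both sides of the front and across it, and the front is a simple zero of $W$. For two media, the value of $W-W'$ on the first front is thus a multiple of $\alpha-\alpha'$. This replaces the shift, the transport calculation and the elliptic estimate.
\item We apply the Carleman estimate to $W-W'$ and to its time derivative. The first derivatives of $W-W'$ on the front are then controlled by integration in $t$. This replaces the two energy estimates.
\item The multiple just mentioned is known to be non-zero only where $\alpha-\alpha'$ is small. So we work near the highest level of the convex function at which the media differ. The cutoff which does this also removes the remaining boundary terms.
\end{itemize}

The theorems, the complementary solution and the spanning condition are due to \cite{ors}, where a similar complementary solution is credited to Lassas. The Carleman weight is that of \cite{ms22,ors}. Taking a trace by integration in $t$, and absorbing the source because the weight peaks on one surface, are standard in the Bukhgeim--Klibanov method; see \cite{iy01}. Advancing through convex level surfaces appears in \cite{su13}, and time primitives are used together with the shift in \cite{kr22}. What is new here is the use of the zero set of $W$ to compare the travel times, and the reduction which results.

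No result of \cite{ors} is assumed. We quote only textbook facts about hyperbolic equations and geodesics, and state them where they are used.

\section{Statements of the main results}\label{sec:main}

We write $F_1\lesssim F_2$ if $F_1\le CF_2$ with $C$ independent of the point and of the large parameter $\sigma$. Objects belonging to a second operator $\L'$ carry a prime. The metric attached to $\L$ is $g=A^{-1}$, its norm is $\|\cdot\|$, and its covariant Hessian is $\nabla^2$. Euclidean norms of vectors and matrices are written $|\cdot|$.

Fix a unit vector $\omega$ and let $P_\omega=\{x\cdot\omega=-1\}$. For $z\in P_\omega$, the {\em ray} $\gamma_z$ is the geodesic of $g$ with $\gamma_z(-1)=z$ and $\dot\gamma_z(-1)=\omega$. The {\em travel time} $\alpha$ is defined by requiring $\alpha+1$ to be the signed $g$-distance from $P_\omega$, positive on $\{x\cdot\omega>-1\}$. A shortest path from $P_\omega$ leaves it orthogonally, so $\alpha(x)$ is the earliest time at which some ray is at $x$.

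\begin{defn}
Let $T_0>1$, and put $\Phi(z,r)=\gamma_z(r)$ on $P_\omega\times(-\infty,T_0)$. The triple $(g,\omega,T_0)$ satisfies the {\em Exterior Injectivity Condition (EIC)} if $\Phi$ is injective on $\Phi^{-1}(\R^n\setminus B)$ and, for some $T_1<T_0$, the set $\Phi(P_\omega\times(-\infty,T_1])$ contains the plane $\{x\cdot\omega=1\}$.
\end{defn}

The next three propositions describe the forward problem and are needed to define the data. Apart from the assertion about $W$, they reprove facts from \cite{ors-rigid,ors}. Where $\alpha$ is smooth, put
\[
\T f:=2a_{ij}\,\pa_i\alpha\,\pa_jf+(a_{ij}\pa_i\pa_j\alpha+b_i\pa_i\alpha)f .
\]

\begin{prop}[The plane wave]\label{prop:U}
Suppose $\L$ is admissible and $(g,\omega,T_0)$ satisfies the EIC. Then $\alpha$ is smooth near $\Bbar$, and on $\Bbar$ we have $-1\le\alpha<T_0$ and
\begin{equation}\label{eq:eik}
(\nabla\alpha)^TA\,\nabla\alpha=1 .
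\end{equation}
There are functions $f_0,f_1,\dots$, smooth near $\Bbar$, with $f_0$ positive and independent of $c$, such that
\begin{equation}\label{eq:transport}
\T f_0=0,\qquad \T f_i=\E f_{i-1}\quad(i\ge1),
\end{equation}
and the following holds. For an integer $p>(n+1)/2+1$, put $J_p=\sum_{i=0}^pf_i(x)(t-\alpha(x))^i/i!$. Then
\begin{equation}\label{eq:J}
\L\big(J_p\,H(\pm(t-\alpha))\big)=-F_\pm,\qquad F_\pm:=(\E f_p)\,\frac{(t-\alpha)^p}{p!}\,H(\pm(t-\alpha)),
\end{equation}
and near $\Bbar\times\R$ we have $U=J_pH(t-\alpha)+R_+$, where $R_+\in H^{p+1}_{loc}\subset C^2$ vanishes for $t\le\alpha(x)$.
\end{prop}

Since $p$ may be arbitrarily large, $U$ is smooth off the front near $\Bbar\times\R$, and
\begin{equation}\label{eq:fi}
f_i(x)=\lim_{t\downarrow\alpha(x)}\pa_t^iU(x,t),\qquad x\in\Bbar .
\end{equation}

\begin{prop}[EIC transfer]\label{prop:transfer}
Suppose $\L,\L'$ are admissible, $(g,\omega,T_0)$ satisfies the EIC, $T>T_0$, and $U=U'$ on $\pa B\times(-\infty,T)$. Then $(g',\omega,T_0)$ satisfies the EIC. On $\pa B$ we have $\alpha=\alpha'$, $\nabla\alpha=\nabla\alpha'$ and $f_i=f_i'$ for all $i$, and $\pa_\nu U=\pa_\nu U'$ for $\alpha(x)<t<T$.
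\end{prop}

\begin{prop}[The complementary solution]\label{prop:V}
In the setting of Proposition \ref{prop:U}, the problem
\begin{equation}\label{eq:V}
\L V=0~\text{ on }B\times\R,\qquad V=J_pH(\alpha-t)~\text{ on }\pa B\times\R,\qquad V=0~\text{ for }t>T_0,
\end{equation}
has exactly one solution of the form $V=vH(\alpha-t)$ with $v\in C^2(\Bbar\times\R)$. The function $w:=U+V$ lies in $H^{p+1}_{loc}(\Bbar\times\R)\subset C^2(\Bbar\times\R)$, and
\begin{equation}\label{eq:wfront}
w(x,\alpha(x))=f_0(x),\qquad \pa_tw(x,\alpha(x))=f_1(x).
\end{equation}
Both $w$ and its primitive
\begin{equation}\label{eq:W}
W(x,t):=\int_{\alpha(x)}^tw(x,r)\,dr
\end{equation}
are $C^2$ solutions of $\L w=\L W=0$ on $\Bbar\times\R$.
\end{prop}

We now fix an integer $p>(n+1)/2+1$. For the $A$ problem the waves are $U$ and $V$. For the $c$ problem they are $U_c:=\pa_tU$ and $V_c:=\pa_tV$, where $V$ is formed with $p+1$ in place of $p$. Thus $V_c=-f_0\,\delta(\alpha-t)+v_cH(\alpha-t)$ with $v_c=\pa_tv$. These are the solutions used in \cite{ors}, where the amplitudes of $U_c$ are numbered from $-1$. For $T>T_0$, put
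\[
Q:=\Bbar\times[-T,T],\qquad \Sigma:=\pa B\times[-T,T],\qquad \Sigma_\pm:=\Sigma\cap\{\pm(t-\alpha(x))\ge0\}.
\]

Both theorems assume that there is a smooth function $\kappa$ on $\Bbar$ which is strictly convex, meaning $\nabla^2\kappa>0$. After scaling $\kappa$ and adding a constant, we may assume $\nabla^2\kappa\ge g$ and $\min\kappa=0$. Let $\alpha_1,\dots,\alpha_N$ be the travel times of $g$ for the directions in use. Put $K:=\max\kappa$, choose $M$ with $-Mg\le\nabla^2\alpha_k\le Mg$ on $\Bbar$ for all $k$, and define
\begin{equation}\label{eq:Tstar}
T_*:=\max\Big\{T_0,~\max_k\|\alpha_k\|_{L^\infty(B)}+2MK+\sqrt{8K}\Big\}.
\end{equation}

\begin{theorem}[Uniqueness for the $c$ problem]\label{thm:c}
Let $\L,\L'$ be admissible with $A=A'$, $b=b'$, and let $\omega$ be a unit vector. Assume that
\begin{enumerate}[(a)]
\item $\Bbar$ carries a smooth function $\kappa$ which is strictly convex for $g$ and has no critical points;
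\item $(g,\omega,T_0)$ satisfies the EIC.
\end{enumerate}
If $T>T_*$, $U_c=U_{c'}$ on $\Sigma$, and $\pa_\nu v_c=\pa_\nu v_{c'}$ on $\Sigma_-$, then $c=c'$.
\end{theorem}

In the next theorem, a subscript $k$ refers to the direction $\omega_k$. The functions $v_k'$ are defined because of Proposition \ref{prop:transfer}.

\begin{theorem}[Uniqueness for the $A$ problem]\label{thm:A}
Let $\L,\L'$ be admissible with $b=b'$, $c=c'$, and let $\omega_1,\dots,\omega_N$ be unit vectors. Assume that $g=A^{-1}$ has the following properties:
\begin{enumerate}[(a)]
\item $\Bbar$ carries a smooth function $\kappa$ which is strictly convex for $g$ and has no critical points;
\item $(g,\omega_k,T_0)$ satisfies the EIC for every $k$;
\item at each point of $\Bbar$, the matrices $\nabla\alpha_k(\nabla\alpha_k)^T$ span the real symmetric $n\times n$ matrices.
\end{enumerate}
If $T>T_*$ and, for every $k$, we have $U_k=U_k'$ on $\Sigma$ and $\pa_\nu v_k=\pa_\nu v_k'$ on $\Sigma_{-,k}$, then $A=A'$.
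\end{theorem}

We make two remarks about the statements.
\begin{itemize}
\item No geometric condition is imposed on $A'$, and $T_*$ does not depend on $\L'$.
\item The time $T_*$ does not exceed the one used in \cite{ors}. With our normalization, and with $M$ as the Hessian bound called $c_\alpha$ there, that time is at least $\max\{T_0,\,2T_2+(16+12M)K\}$ for a number $T_2\ge\max\{1,\|\alpha_k\|_{L^\infty(B)}\}$. The comparison follows from $\sqrt{8K}\le1+2K$.
\end{itemize}

Both theorems reduce to the following proposition, which has all the analysis in it.

\begin{prop}\label{prop:key}
Suppose $\L$ is admissible, (a) and (b) of Theorem \ref{thm:A} hold, and $T>T_*$. Let $q\ge0$ be a continuous function on $\Bbar$ which vanishes on $\pa B$. Let $u_1,\dots,u_N\in C^2(Q)$ satisfy $\pa_tu_k\in H^2(Q)$ and $u_k=\pa_\nu u_k=0$ on $\Sigma$. Assume that, for some $q_0>0$,
\begin{align}
|\L u_k|+|\L\pa_tu_k|&\lesssim q(x) &&\text{on }Q,\label{eq:H1}\\
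q(x)&\lesssim\sum_{k=1}^N\big(|u_k|+|\nabla_{x,t}u_k|\big)(x,\alpha_k(x)) &&\text{whenever }q(x)\le q_0.\label{eq:H2}
\end{align}
Then $q=0$.
\end{prop}

The remaining sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:V} constructs $V$ and $W$.
\item Sections \ref{sec:c} and \ref{sec:A} deduce the two theorems from Proposition \ref{prop:key}.
\item Section \ref{sec:key} proves Proposition \ref{prop:key}.
\item The appendix has the standard material: Propositions \ref{prop:U} and \ref{prop:transfer}, and the Carleman estimate.
\end{itemize}

\section{The construction of $V$ and $W$}\label{sec:V}

We prove Proposition \ref{prop:V}. We use the regularity theorem for the Dirichlet problem \cite[Section 7.2.3]{evans}, with time reversed. It says that if $F\in H^p_{loc}(\Bbar\times\R)$ vanishes for $t>T_0$, then $\L R=F$ has a solution $R\in H^{p+1}_{loc}(\Bbar\times\R)$ which vanishes on $\pa B\times\R$ and for $t>T_0$. Let $R=R_-$ be this solution for $F=F_-$. By \eqref{eq:J}, $V:=J_pH(\alpha-t)+R_-$ solves \eqref{eq:V}.

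The remainder $R_-$ vanishes for $t\ge\alpha(x)$, by finite speed of propagation. In detail, let
\[
e(t)=\int_B(t-\alpha)_+^2\,\big(R_t^2+a_{ij}\,\pa_iR\,\pa_jR+R^2\big)\,dx .
\]
Since $(t-\alpha)_+^2\,\L R=0$, an integration by parts and \eqref{eq:eik} give
\[
e'(t)\ge2\int_B(t-\alpha)_+\big(R_t^2+2R_t\,a_{ij}\,\pa_i\alpha\,\pa_jR+a_{ij}\,\pa_iR\,\pa_jR\big)\,dx-Ce(t)\ge-Ce(t).
\]
As $e=0$ for $t>T_0$, we get $e\equiv0$. So $V$ has the required form, with $v=J_p+R_-$. If two solutions have this form, the convolution in $t$ of their difference with a test function is a $C^2$ solution with zero Dirichlet data which vanishes for large $t$. It is therefore zero, and $V$ is unique.

Now $w=J_p+R_++R_-$. This gives the regularity of $w$. It also gives \eqref{eq:wfront}, because each $R_\pm$ is $C^2$ and vanishes on one side of the front. Finally, $U$ is supported in $\{t\ge\alpha\}$ and $V$ in $\{t\le\alpha\}$, so
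\[
W(x,t)=\int_{-\infty}^tU(x,r)\,dr-\int_t^\infty V(x,r)\,dr .
\]
The coefficients of $\L$ do not depend on $t$, so $\L$ commutes with both integrations. Hence $\L W=0$. \qed

\medskip
We record a consequence. Suppose $U=U'$ on $\Sigma$. Both waves vanish on $\pa B$ for $t<-1$, so Proposition \ref{prop:transfer} applies. Since $w=U+J_pH(\alpha-t)$ on $\Sigma$, and $w=U$ for $t>\alpha(x)$, we obtain
\begin{equation}\label{eq:cauchy}
w=w'~\text{ on }\Sigma,\qquad \pa_\nu w=\pa_\nu w'~\text{ on }\Sigma_+ .
\end{equation}

\section{Proof of Theorem \ref{thm:c}}\label{sec:c}

The two operators have the same $\alpha$, $\T$ and $f_0$. Form $w,w'$ with $p+1$ in place of $p$, so that they lie in $H^{p+2}_{loc}\subset C^3$. Put
\[
u:=\pa_t(w-w'),\qquad q:=|c-c'| .
\]
Then $u\in C^2(Q)$ and $\pa_tu\in H^2(Q)$. Integrating $U_c=U_{c'}$ in $t$ gives $U=U'$ on $\Sigma$. So \eqref{eq:cauchy}, together with the hypothesis on $\Sigma_-$, shows that $u=\pa_\nu u=0$ on $\Sigma$.

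Differentiating $\L(w-w')=(c-c')w'$ once and twice in $t$ gives \eqref{eq:H1}. By \eqref{eq:wfront} and \eqref{eq:transport},
\[
\T\big(u(\cdot,\alpha(\cdot))\big)=\T(f_1-f_1')=(c-c')f_0 .
\]
Since $f_0>0$, this gives \eqref{eq:H2} on all of $\Bbar$. Proposition \ref{prop:key}, with $N=1$, shows that $c=c'$. \qed

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Put
\[
u_k:=W_k-W_k',\qquad \abar_k:=\alpha_k-\alpha_k',\qquad q:=|A-A'|+\sum_{k=1}^N|\abar_k| .
\]
The functions $u_k$ and $\pa_tu_k=w_k-w_k'$ lie in $C^2(Q)$. From \eqref{eq:W},
\begin{equation}\label{eq:main}
u_k(x,t)=\int_{\alpha_k(x)}^t(w_k-w_k')(x,r)\,dr-m_k(x)\,\abar_k(x),
\end{equation}
where
\[
m_k(x):=\int_0^1w_k'\big(x,\alpha_k'(x)+r\abar_k(x)\big)\,dr
\]
is a $C^2$ function on $\Bbar$. We check the hypotheses of Proposition \ref{prop:key}.

\medskip\noindent\underline{The boundary values}

By Proposition \ref{prop:transfer}, $\abar_k$ and $\nabla\abar_k$ vanish on $\pa B$. In particular $q=0$ there. By \eqref{eq:cauchy} and the hypothesis on $\Sigma_{-,k}$, the function $w_k-w_k'$ has zero Cauchy data on $\Sigma$. By \eqref{eq:main}, so does $u_k$.

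\medskip\noindent\underline{The inequality \eqref{eq:H1}}

Since $\L W_k=\L'W_k'=0$ and $\L w_k=\L'w_k'=0$,
\[
\L u_k=(a_{ij}-a_{ij}')\,\pa_i\pa_jW_k',\qquad \L\pa_tu_k=(a_{ij}-a_{ij}')\,\pa_i\pa_jw_k' .
\]
Both are bounded by a multiple of $q$, because $W_k',w_k'\in C^2(Q)$.

\medskip\noindent\underline{The inequality \eqref{eq:H2}}

By \eqref{eq:wfront}, $|m_k-f_{0,k}'|\lesssim|\abar_k|\le q$, and $f_{0,k}'$ is positive on $\Bbar$. So there is a $q_0>0$ such that every $m_k$ has a positive lower bound on $\{q\le q_0\}$. Setting $t=\alpha_k(x)$ in \eqref{eq:main} gives
\[
u_k(x,\alpha_k(x))=-m_k(x)\,\abar_k(x),\qquad x\in\Bbar .
\]
This identity and its gradient show that
\begin{equation}\label{eq:abar}
|\abar_k(x)|+|\nabla\abar_k(x)|\lesssim\big(|u_k|+|\nabla_{x,t}u_k|\big)(x,\alpha_k(x))\qquad\text{whenever }q(x)\le q_0 .
\end{equation}
Next, the eikonal equations \eqref{eq:eik} for $A$ and $A'$ give
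\[
(\nabla\alpha_k)^T(A-A')\nabla\alpha_k=(\nabla\alpha_k')^TA'\nabla\alpha_k'-(\nabla\alpha_k)^TA'\nabla\alpha_k=-(\nabla\alpha_k+\nabla\alpha_k')^TA'\,\nabla\abar_k .
\]
By (c), the map $Z\mapsto\sum_k|(\nabla\alpha_k)^TZ\,\nabla\alpha_k|$ is a norm on symmetric matrices at each point of $\Bbar$. By compactness, these norms are uniformly equivalent to $|Z|$. Hence $|A-A'|\lesssim\sum_k|\nabla\abar_k|$ on $\Bbar$, and \eqref{eq:abar} gives \eqref{eq:H2}.

\medskip
Proposition \ref{prop:key} now shows that $q=0$, so $A=A'$. \qed

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

Let $G=g-dt^2$, and let $\D^2$ be its covariant Hessian. We use the following case of H\"ormander's Carleman estimate \cite[Chapter VIII]{hor63}. A proof is included in Subsection \ref{sub:carleman}.

\begin{lemma}\label{lem:carleman}
Let $O\subset B\times\R$ be bounded and open, and let $\psi$ be smooth on $\Bbar\times\R$. Suppose that, on $\overline O$, $d\psi\ne0$ and $\D^2\psi-\rho G$ is positive definite for some constant $\rho$. If $\lambda$ is large enough and $\vphi=e^{\lambda\psi}$, then
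\[
\sigma\int_Oe^{2\sigma\vphi}\big(|\nabla_{x,t}y|^2+\sigma^2y^2\big)\lesssim\int_Oe^{2\sigma\vphi}|\L y|^2
\]
for all real $y\in H^2_0(O)$ and all large $\sigma$.
\end{lemma}

\noindent\underline{The weight}

Since $T>T_*$, we can choose $S$ with $2MK+\sqrt{8K}<S<T-\max_k\|\alpha_k\|_{L^\infty(B)}$. Then $S(S-2MK)>8K$, so there is an $\ep$ with
\begin{equation}\label{eq:ep}
\frac{K}{S^2}<\ep<\frac1{8+2MS}.
\end{equation}
Put
\[
\psi_k:=\kappa(x)-\ep(t-\alpha_k(x))^2,\qquad O_k:=\{(x,t):x\in B,~|t-\alpha_k(x)|<S\}\subset Q .
\]
If $\pa_t\psi_k=0$, then $t=\alpha_k(x)$ and $d\psi_k=d\kappa$. Hence $d\psi_k$ never vanishes. For a vector $Y=(\xi,\tau)$ at a point of $\overline{O_k}$, we have $|d\alpha_k(\xi)|\le\|\xi\|$ by \eqref{eq:eik}, so
\begin{align*}
(\D^2\psi_k-\rho G)(Y,Y)&=\big(\nabla^2\kappa+2\ep(t-\alpha_k)\nabla^2\alpha_k\big)(\xi,\xi)-2\ep\big(\tau-d\alpha_k(\xi)\big)^2-\rho\big(\|\xi\|^2-\tau^2\big)\\
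&\ge(1-2\ep MS-4\ep-\rho)\|\xi\|^2+(\rho-4\ep)\tau^2 .
\end{align*}
By \eqref{eq:ep}, some $\rho$ makes both coefficients positive. Fix $\lambda>0$ so large that Lemma \ref{lem:carleman} applies to $\vphi_k=e^{\lambda\psi_k}$ on $O_k$ for every $k$. On the front $t=\alpha_k(x)$, the weight $\vphi_k$ equals $\mu:=e^{\lambda\kappa}$, which does not depend on $k$. Put
\[
I(\sigma):=\int_Be^{2\sigma\mu}q^2\,dx .
\]
Since $\mu\ge1$, we have $\mu-\vphi_k\ge1-e^{-\lambda\ep(t-\alpha_k)^2}$. Therefore
\begin{equation}\label{eq:eta}
\int_{O_k}e^{2\sigma\vphi_k}q^2\le\eta(\sigma)I(\sigma),\qquad \eta(\sigma):=\int_{-S}^S\exp\big(-2\sigma(1-e^{-\lambda\ep r^2})\big)\,dr .
\end{equation}
By dominated convergence, $\eta(\sigma)\to0$ as $\sigma\to\infty$.\footnote{The proof in \cite{ors} invokes the stronger assertion $\sigma\eta(\sigma)\to0$ for the corresponding integral, in order to absorb second derivatives of $\abar_k$. That integral is in fact of order $\sigma^{-1/2}$, since the weight has a quadratic maximum on the front. No second derivatives of $\abar_k$ have to be absorbed here.}

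\medskip\noindent\underline{The cutoff}

Suppose $q\not\equiv0$, and let $s:=\sup\{\kappa(x):q(x)>0\}\ge0$. The set $\{q>0\}$ is an open subset of $B$ and $\kappa$ has no critical points, so the supremum is not attained. In particular $\kappa<s$ on the compact set $\{q\ge q_0\}$. Using this and \eqref{eq:ep}, choose $\delta>0$ such that
\begin{equation}\label{eq:delta}
q\le q_0~\text{ on }\{\kappa>s-\delta\},\qquad K-\ep S^2<-2\delta .
\end{equation}
Let $\chi\in C^\infty(\R)$ equal $1$ on $[s-\delta,\infty)$ and $0$ on $(-\infty,s-2\delta]$. Put
\[
y_k:=\chi(\psi_k)\,u_k,\qquad \mu_1:=e^{\lambda(s-\delta)} .
\]
By \eqref{eq:delta}, $y_k$ vanishes near $|t-\alpha_k|=S$. It also has zero Cauchy data on $\Sigma$. Hence $y_k$ and $\pa_ty_k$ lie in $H_0^2(O_k)$.

On $\{\psi_k>s-\delta\}$ we have $y_k=u_k$, so \eqref{eq:H1} applies. On the rest of $O_k$ we have $\vphi_k\le\mu_1$, and $\L y_k$, $\L\pa_ty_k$ are $L^2$ functions independent of $\sigma$. With \eqref{eq:eta}, this gives
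\begin{equation}\label{eq:rhs}
\int_{O_k}e^{2\sigma\vphi_k}\big(|\L y_k|^2+|\L\pa_ty_k|^2\big)\lesssim\eta(\sigma)I(\sigma)+e^{2\sigma\mu_1}.
\end{equation}

\noindent\underline{The trace on the front}

Let $\zeta$ be $y_k$ or one of its first derivatives. For $\sigma\ge1$,
\[
e^{2\sigma\mu(x)}\zeta(x,\alpha_k(x))^2=\int_{\alpha_k(x)-S}^{\alpha_k(x)}\pa_t\big(e^{2\sigma\vphi_k}\zeta^2\big)\,dt\lesssim\int_{\alpha_k(x)-S}^{\alpha_k(x)}e^{2\sigma\vphi_k}\big(\sigma\zeta^2+(\pa_t\zeta)^2\big)\,dt .
\]
Integrate over $B$. Lemma \ref{lem:carleman} for $y_k$ bounds the term with $\sigma\zeta^2$, and the same lemma for $\pa_ty_k$ bounds the term with $(\pa_t\zeta)^2$. By \eqref{eq:rhs}, for large $\sigma$,
\begin{equation}\label{eq:trace}
\int_Be^{2\sigma\mu}\big(y_k^2+|\nabla_{x,t}y_k|^2\big)(x,\alpha_k(x))\,dx\lesssim\eta(\sigma)I(\sigma)+e^{2\sigma\mu_1}.
\end{equation}

If $\kappa(x)>s-\delta$, then $y_k=u_k$ near $(x,\alpha_k(x))$, and \eqref{eq:H2} holds at $x$ by \eqref{eq:delta}. At all other points of $B$ we have $\mu\le\mu_1$. Summing \eqref{eq:trace} over $k$, we therefore obtain
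\[
I(\sigma)\lesssim\eta(\sigma)I(\sigma)+e^{2\sigma\mu_1}.
\]
Since $\eta(\sigma)\to0$, it follows that $\int_Be^{2\sigma(\mu-\mu_1)}q^2\,dx$ stays bounded as $\sigma\to\infty$. Hence $q=0$ wherever $\mu>\mu_1$, that is, on $\{\kappa>s-\delta\}$. This contradicts the definition of $s$. \qed

\appendix
\section{Appendix}

We use the following textbook facts.
\begin{enumerate}[(i)]
\item The Cauchy problem for $\L$ is uniquely solvable in distributions, and supports propagate with $g$-speed at most one. If $R$ vanishes for $t<-1$ and $\L R\in H^p_{loc}(\R^n\times(-\infty,T_0))$, then $R\in H^{p+1}_{loc}(\R^n\times(-\infty,T_0))$. See \cite[Chapters XXIII, XXIV]{hor85}.
\item The wave front set of a solution of $\L U=0$ is a union of complete null bicharacteristics \cite[Theorem 26.1.1]{hor85}.
\item If a geodesic normal to a closed hypersurface minimizes the distance from it beyond time $r$, then its point at time $r$ is not a focal point \cite[Chapter III]{sakai}.
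\end{enumerate}
The travel time $\alpha$ is $1$-Lipschitz for $g$, and $U$ is supported in $\{t\ge\alpha(x)\}$ for $t<-1$. By (i), this support property holds for all $t$. Every null bicharacteristic meets $\{t<-1\}$, so (ii) gives
\begin{equation}\label{eq:WF}
\mathrm{WF}(U)=\big\{\big(\gamma_z(t),t;-\tau g\dot\gamma_z(t),\tau\big):z\in P_\omega,~t\in\R,~\tau\ne0\big\}.
\end{equation}
Since $\tau\ne0$ on this set, $U$ has a trace on $\pa B\times\R$, and its convolution in $t$ with a test function is smooth.

\subsection{Proof of Proposition \ref{prop:U}}\label{sub:U}

\noindent\underline{The rays}

Let $\Pi=\{x\cdot\omega=1\}$. We use only the following consequence of the EIC:
\begin{equation}\label{eq:E}
\alpha\le T_1<T_0~\text{ on }\Pi,\qquad \Phi\text{ is injective on }\Phi^{-1}(\{x\cdot\omega>1\}).
\end{equation}
The metric is Euclidean near $\{x\cdot\omega\ge1\}$, so a geodesic tangent to $\Pi$ lies in $\Pi$. Hence a ray which meets $\Pi$ crosses it transversally and stays beyond it afterwards.

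Suppose $\gamma_z$ crosses $\Pi$ at a time $r_z<T_0$, and let $r_z<r<T_0$. Some ray reaches $\gamma_z(r)$ at the time $\alpha(\gamma_z(r))\le r$, so injectivity gives $\alpha(\gamma_z(r))=r$. Thus $\gamma_z$ minimizes the distance from $P_\omega$ up to time $T_0$, and in particular $r_z\le T_1$. The set of such $z$ is open by transversality, closed because $r_z\le T_1$, and non-empty by \eqref{eq:E}. So it is all of $P_\omega$.

Consequently $\alpha(\Phi(z,r))=r$ for all $z$ and all $r<T_0$. Two minimizing rays cannot meet and both remain minimizing, so $\Phi$ is injective. By (iii), it is a diffeomorphism onto $\{\alpha<T_0\}$. In particular, {\em \eqref{eq:E} implies the EIC}. On this set $\alpha$ is smooth and $1$-Lipschitz, and it increases at unit rate along the rays. Hence $A\nabla\alpha=\dot\gamma_z$, which gives \eqref{eq:eik}. All rays lie in $\{x\cdot\omega>1\}$ after time $T_1$, so $-1\le\alpha\le T_1$ on $\Bbar$.

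\medskip\noindent\underline{The expansion}

The equations \eqref{eq:transport} are linear ordinary differential equations along the rays. Solve them on $\{\alpha<T_0\}$, with $f_0=1$ and $f_i=0$ for $i\ge1$ on $\{x\cdot\omega\le-1\}$. Then $f_0$ is positive, and it does not depend on $c$ because $\T$ does not. For a smooth $f(x)$ and a distribution $h$ on $\R$, \eqref{eq:eik} gives
\[
\L\big(f\,h(t-\alpha)\big)=(\T f)\,h'(t-\alpha)-(\E f)\,h(t-\alpha).
\]
Take $f=f_i$ and $h(r)=r^iH(\pm r)/i!$, and sum over $i\le p$. The sum telescopes to \eqref{eq:J}.

Extended by zero, $J_pH(t-\alpha)$ is defined on $\R^n\times(-\infty,T_0)$, and it equals $U$ for $t<-1$. So $R_+:=U-J_pH(t-\alpha)$ vanishes for $t<-1$ and solves $\L R_+=F_+\in H^p_{loc}$. By (i), $R_+\in H^{p+1}_{loc}$ for $t<T_0$. Near $\Bbar\times(T_1,\infty)$, both $J_pH(t-\alpha)$ and $U$ are smooth, the latter by \eqref{eq:WF}. Finally, both vanish for $t<\alpha(x)$, so $R_+$ does too. \qed

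\subsection{Proof of Proposition \ref{prop:transfer}}

Convolve $U-U'$ in $t$ with a test function supported in $(0,\infty)$. The result is a smooth solution of the Euclidean wave equation outside $B$. It vanishes for $t<-1$ and on $\pa B\times(-\infty,T)$. By the local energy inequality, it vanishes on $(\R^n\setminus B)\times(-\infty,T)$. Hence $U=U'$ on $(\R^n\setminus\Bbar)\times(-\infty,T)$.

By \eqref{eq:WF}, a $g$-ray passes through a point outside $\Bbar$ at a time $r<T$ if and only if a $g'$-ray does so at the same time with the same velocity. It follows that $\min(\alpha,T)=\min(\alpha',T)$ outside $\Bbar$, and by continuity outside $B$. In particular $\alpha'\le T_1$ on $\Pi$. If two $g'$-rays reach a point of $\{x\cdot\omega>1\}$ before time $T_0$, then injectivity for $g$ forces their times and velocities there to agree, so they coincide. Thus $g'$ satisfies \eqref{eq:E}, and hence the EIC by Subsection \ref{sub:U}.

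The functions $\alpha,\alpha'$ are smooth near $\pa B$ and agree on its outer side. The same holds for $U,U'$ near each point of $\pa B\times\R$ with $\alpha(x)<t<T$. This gives the assertions about $\alpha$, $\nabla\alpha$ and $\pa_\nu U$. The assertion about $f_i$ follows from \eqref{eq:fi}. \qed

\subsection{Proof of Lemma \ref{lem:carleman}}\label{sub:carleman}

This is the usual multiplier calculation. Let $\la\cdot,\cdot\ra$, $\D$ and $\Box_G=\Delta_g-\pa_t^2$ be the inner product, gradient and wave operator of $G$. We integrate with respect to the volume of $G$, which is comparable to Lebesgue measure. Put
\[
X=\D\vphi,\qquad r=\lambda\rho\vphi,\qquad \ell=\la\D\psi,\D\psi\ra,\qquad \mathcal H=\D^2\psi-\rho G .
\]
Then
\begin{align*}
\D^2\vphi-rG&=\lambda\vphi\,(\mathcal H+\lambda\,d\psi\otimes d\psi),\\
(\D^2\vphi+rG)(X,X)&=(\lambda\vphi)^3\big(\mathcal H(\D\psi,\D\psi)+2\rho\ell+\lambda\ell^2\big).
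\end{align*}
The first expression is positive definite on $\overline O$. The second is positive on $\overline O$ for large $\lambda$, because $d\psi\ne0$ and $2\rho\ell+\lambda\ell^2\ge-\rho^2/\lambda$. Fix such a $\lambda$.

By density we may take $y\in C_c^\infty(O)$. Put $\zeta=e^{\sigma\vphi}y$, $\beta=2r-\Box_G\vphi$, and
\[
P_1\zeta=\Box_G\zeta+\sigma^2\la X,X\ra\zeta,\qquad P_2\zeta=\sigma(\beta\zeta-2X\zeta).
\]
Then $P_1\zeta+P_2\zeta=e^{\sigma\vphi}\Box_Gy+2\sigma r\zeta$. Since $\operatorname{div}X=\Box_G\vphi$ and $X\la X,X\ra=2\D^2\vphi(X,X)$, integration by parts gives
\[
\int P_1\zeta\,P_2\zeta=2\sigma\int(\D^2\vphi-rG)(\D\zeta,\D\zeta)+2\sigma^3\int(\D^2\vphi+rG)(X,X)\,\zeta^2+\frac\sigma2\int(\Box_G\beta)\,\zeta^2 .
\]
The operator $\L+\Box_G$ has order at most one. So, for large $\sigma$,
\[
\sigma\int\big(|\nabla_{x,t}\zeta|^2+\sigma^2\zeta^2\big)\lesssim\int(P_1\zeta+P_2\zeta)^2\lesssim\int e^{2\sigma\vphi}|\L y|^2+\int\big(|\nabla_{x,t}\zeta|^2+\sigma^2\zeta^2\big).
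\]
Absorb the last integral into the left side, and use $e^{\sigma\vphi}|\nabla_{x,t}y|\lesssim|\nabla_{x,t}\zeta|+\sigma|\zeta|$. \qed

\end{document}
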